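\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\xbs}{\mathbf{x}}
\newcommand{\ybs}{\mathbf{y}}
\newcommand{\zbs}{\mathbf{z}}
\newcommand{\mfk}{\mathfrak{K}}
\newcommand{\Sym}{\mathfrak{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Gaussian proof of inheritance for spectral samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Di Nardo, McCullagh and Senato showed that spectral polykays are preserved
on average when a Haar-conjugated Hermitian matrix is cut down to a leading
block. We prove this theorem by computing one Gaussian expectation in two
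ways. The proof needs only the polar decomposition and the moments of a
complex normal variable. It uses no umbral calculus, Weingarten formula,
invariant theory or characters.
\end{abstract}

\section{Outline}

This note has two aims.

The principal one is a short proof of the main theorem of Di Nardo, McCullagh
and Senato \cite[Theorem 5.5]{DMS}: if $\ybs$ is a spectral sample of size $m$
from $\xbs\in\mathbb R^n$, then every spectral polykay satisfies
$E[\mfk_\lambda(\ybs)\mid\xbs]=\mfk_\lambda(\xbs)$. The idea is as follows.
Let $X$ be the population matrix, $Y$ the sample matrix and $G$ an independent
$m\times n$ Gaussian matrix. By the polar decomposition of $G$, the spectra of
\[
GXG^\dag\qquad\text{and}\qquad YGG^\dag
\]
have the same law. Averaging over $G$ attaches to $X$ a factor depending on
$m$, and to $Y$ the corresponding factor depending on $n$. Division by both
factors gives the theorem. Section~\ref{sec:sampling} has the definitions,
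Section~\ref{sec:gauss} the Gaussian average and Section~\ref{sec:main} the
proof, followed by a comparison with earlier arguments.

The second aim, pursued in Section~\ref{sec:cumulants}, is to deduce from the
same Gaussian average that spectral polykays are unbiased for products of
cumulants of the trace. This property requires a hypothesis on the random
matrix, and it plays no part in the proof of inheritance.

\section{Spectral sampling}\label{sec:sampling}

\subsection{Samples and natural statistics}

The definitions in this section are those of \cite{DMS}. We write
$[m]=\{1,\ldots,m\}$, and $\sim$ denotes equality in law.

\begin{defn}[Spectral sample]
Let $\xbs\in\mathbb R^n$ and $X=\diag(\xbs)$, let $H$ be a Haar unitary matrix
of order $n$, and let $Y$ be the leading $m\times m$ block of $HXH^\dag$. The
list $\ybs$ of eigenvalues of $Y$ is a \emph{spectral sample} of size $m$
from $\xbs$.
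\end{defn}

A sequence of symmetric functions $T_n\colon\mathbb R^n\to\mathbb R$ is
\emph{natural}, or \emph{inherited on the average}, if
$E[T_m(\ybs)\mid\xbs]=T_n(\xbs)$ whenever $m\le n$ and both functions are
defined. The notion comes from simple random sampling, where the standard
examples are Fisher's $k$-statistics \cite{Fisher} and Tukey's polykays
\cite{Tukey}. We treat $\xbs$ as fixed; a random $\xbs$ independent of $H$ is
covered by conditioning.

\subsection{Spectral polykays}

Fix a degree $i\ge1$. Real functions on the symmetric group $\Sym_i$ are
multiplied by convolution,
\[
(f\cdot g)(\sigma)=\sum_{\tau\in\Sym_i}f(\sigma\tau^{-1})g(\tau).
\]
Class functions, those depending only on the cycle type, commute with all
functions. For a matrix $M$ of order $m$, define the class function
\begin{equation}\label{eq:mu}
\mu(M)(\sigma)=\prod_{c\in C(\sigma)}\Tr\bigl(M^{|c|}\bigr)
=\sum_{a\colon[i]\to[m]}\ \prod_{j=1}^i M_{a(j),\,a\sigma(j)},
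\end{equation}
where $C(\sigma)$ is the set of cycles of $\sigma$, $|c|$ is the length of $c$
and $a\sigma=a\circ\sigma$. The second expression is the first with the traces
written out. Cyclicity of the trace gives $\mu(MN)=\mu(NM)$. For a diagonal
matrix, \eqref{eq:mu} reads
\begin{equation}\label{eq:diag}
\mu\bigl(\diag(u_1,\ldots,u_m)\bigr)(\sigma)=\sum_{a\colon a\sigma=a}u_a,
\qquad u_a=u_{a(1)}\cdots u_{a(i)}.
\end{equation}

\begin{defn}[Spectral polykay]\label{def:polykay}
For $\ybs\in\mathbb R^m$ with $m\ge i$, and $\sigma$ of cycle type
$\lambda=(1^{r_1},2^{r_2},\ldots)\vdash i$, put
\[
\tilde\kappa(\ybs)=\mu(I_m)^{-1}\cdot\mu(\diag(\ybs)),\qquad
\mfk_\lambda(\ybs)=\bigl[(1!)^{r_2}(2!)^{r_3}\cdots\bigr]\,
\tilde\kappa(\ybs)(\sigma).
\]
\end{defn}

It is well known that the convolution inverse exists. Indeed, by
\eqref{eq:diag}, convolution by $\mu(I_m)$ has the matrix
$\mu(I_m)(\sigma\tau^{-1})=\#\{a\colon a\sigma=a\tau\}$, whose quadratic
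form is
\[
\sum_{a,b\colon[i]\to[m]}\Bigl(\sum_{\sigma\colon a\sigma=b}f(\sigma)\Bigr)^2.
\]
Since $m\ge i$, some $a$ is injective, and this $a$ alone contributes
$\sum_\sigma f(\sigma)^2$. So the matrix is positive definite.

\section{Gaussian moments}\label{sec:gauss}

A \emph{Gaussian matrix} $G$ has independent entries with density
$\pi^{-1}e^{-|z|^2}$ on $\mathbb C$. Its joint density depends only on
$\Tr(GG^\dag)$, so $UGV\sim G$ for all fixed unitary $U$ and $V$.

The following formula is familiar in the theory of Wishart matrices; see
Hanlon, Stanley and Stembridge \cite{HSS}, Graczyk, Letac and Massam
\cite{GLM} and Bryc \cite{Bryc}. We include the usual proof by Wick pairings.

\begin{prop}\label{prop:gauss}
If $G$ is an $m\times n$ Gaussian matrix, and $A$ and $B$ are fixed Hermitian
matrices of orders $m$ and $n$, then
\[
E\bigl[\mu(AGBG^\dag)\bigr]=\mu(A)\cdot\mu(B).
\]
\end{prop}

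\begin{proof}
By unitary invariance we may take $A=\diag(u_1,\ldots,u_m)$ and
$B=\diag(v_1,\ldots,v_n)$. Then \eqref{eq:mu} gives
\[
\mu(AGBG^\dag)(\sigma)=\sum_{a\colon[i]\to[m]}\ \sum_{b\colon[i]\to[n]}
u_av_b\prod_{j=1}^i G_{a(j),b(j)}\,\overline{G_{a\sigma(j),b(j)}}.
\]
For a single entry $z$, polar coordinates give
$E[z^p\bar z^q]=p!\,\delta_{pq}$, the number of bijections between the factors
$\bar z$ and the factors $z$. By independence, the mean of the product over
$j$ is therefore the number of bijections matching each conjugated factor to
an unconjugated factor with the same pair of indices. This is the number of
$\tau\in\Sym_i$ with $a\tau=a\sigma$ and $b\tau=b$. Hence, by \eqref{eq:diag},
\[
E\bigl[\mu(AGBG^\dag)(\sigma)\bigr]
=\sum_\tau\ \sum_{a\colon a\sigma\tau^{-1}=a}u_a\sum_{b\colon b\tau=b}v_b
=\sum_\tau\mu(A)(\sigma\tau^{-1})\,\mu(B)(\tau).\qedhere
\]
\end{proof}

\section{Inheritance of spectral polykays}\label{sec:main}

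\begin{theorem}[Inheritance on the average]\label{thm:main}
Let $\lambda\vdash i$ and $i\le m\le n$. If $\ybs$ is a spectral sample of
size $m$ from any $\xbs\in\mathbb R^n$, then
\[
E\bigl[\mfk_\lambda(\ybs)\mid\xbs\bigr]=\mfk_\lambda(\xbs).
\]
\end{theorem}

\begin{proof}
Let $G$ be an $m\times n$ Gaussian matrix independent of $H$, and put
$R=(GG^\dag)^{1/2}$. Almost surely $R$ is invertible, and then $R^{-1}G$ has
orthonormal rows. Complete them by Gram--Schmidt to a unitary matrix $U=U(G)$
of order $n$, so that $G=(R\ \,0)\,U$. Then
\[
G\ \sim\ GH=(R\ \,0)\,UH\ \sim\ (R\ \,0)\,H.
\]
The first step is the invariance of $G$, given $H$, and the last is the
invariance of $H$, given $G$. It follows that $GXG^\dag\sim RYR$. Moreover
$\mu(RYR)=\mu(YR^2)=\mu(YGG^\dag)$. Now apply Proposition~\ref{prop:gauss}
with $(A,B)=(I_m,X)$ and, given $H$, with $(A,B)=(Y,I_n)$:
\begin{equation}\label{eq:key}
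\mu(I_m)\cdot\mu(X)=E\bigl[\mu(GXG^\dag)\bigr]
=E\bigl[\mu(YGG^\dag)\bigr]=E[\mu(Y)]\cdot\mu(I_n).
\end{equation}
Dividing by the central elements $\mu(I_m)$ and $\mu(I_n)$ gives
$\tilde\kappa(\xbs)=E[\tilde\kappa(\ybs)]$. Evaluate at a permutation of cycle
type $\lambda$ and multiply by $(1!)^{r_2}(2!)^{r_3}\cdots$.
\end{proof}

The condition $i\le m$, also imposed in \cite{DMS}, serves only to make
$\mfk_\lambda(\ybs)$ well defined: equation \eqref{eq:key} holds in every
degree. The generalized polykays of \cite[Section~6]{DMS} are linear
combinations of the $\mfk_\lambda$ with coefficients free of the sample size,
so they too are natural.

\begin{ex}
Take $i=2$ and write $S_p$ for the $p$th power sum. At the identity and at the
transposition, \eqref{eq:key} says
\begin{align*}
m^2S_1(\xbs)^2+mS_2(\xbs)&=E\bigl[n^2S_1(\ybs)^2+nS_2(\ybs)\bigr],\\
mS_1(\xbs)^2+m^2S_2(\xbs)&=E\bigl[nS_1(\ybs)^2+n^2S_2(\ybs)\bigr].
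\end{align*}
For $m\ge2$ these two equations express the inheritance of
\begin{equation}\label{eq:two}
\mfk_{(1^2)}(\xbs)=\frac{nS_1^2-S_2}{n(n^2-1)},\qquad
\mfk_{(2)}(\xbs)=\frac{nS_2-S_1^2}{n(n^2-1)}.
\end{equation}
\end{ex}

\begin{rem}[Earlier proofs]
The argument in \cite{DMS} is carried out in the umbral calculus of cumulants.
The expectations of $\tilde\kappa$ had been introduced as matrix cumulants by
Capitaine and Casalis \cite{CC06}. The quickest other route to
Theorem~\ref{thm:main} that we know uses their expression in matrix entries,
\begin{equation}\label{eq:entries}
\tilde\kappa(\xbs)(\sigma)=E\prod_{j=1}^i(HXH^\dag)_{j,\sigma(j)},
\end{equation}
for which see Collins, Matsumoto and Saad \cite[Theorem 3.1]{CMS} or Lacroix
and Zuber \cite[Theorem 1, point 9]{LZ}. The right side involves only the
leading $i\times i$ block, so inheritance follows at once, and all the
difficulty lies in \eqref{eq:entries}. Both papers derive it from the
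Weingarten formula \cite{CS}, which rests on the Schur--Weyl theorem that the
operators commuting with all $U^{\otimes i}$, $U$ unitary, are spanned by
permutations of the tensor factors. One can instead average Schur polynomials,
at the price of the character theory of the unitary and symmetric groups.

The proof above contains no counterpart of either step. It never determines a
space of invariants or the joint moments of the entries of $H$. The symmetric
group enters only through the $p!$ in $E|z|^{2p}=p!$.
\end{rem}

\begin{rem}[Sources of the method]
Replacing a uniform average by a Gaussian one is an old device. For $m=1$,
equation \eqref{eq:key} is the classical way to integrate over a sphere, by
splitting a normal vector into length and direction. Collins and Matsumoto
\cite{CM} combine this with a factorization into reflections to compute Haar
integrals recursively. In the matrix setting, Takemura \cite{Takemura} obtains
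Haar averages of zonal polynomials without representation theory, by
constructing these polynomials as eigenfunctions of Wishart averaging, and
Capitaine and Casalis \cite{CC04} pass from Wishart moments to moments of Beta
matrices. What we add is the observation that the two sides of the inheritance
identity are the same Gaussian expectation, so that no recursion or eigenbasis
is required.
\end{rem}

\section{Cumulants of the trace}\label{sec:cumulants}

For a random Hermitian matrix $Z$ of order $m$ with eigenvalues $\zbs$, let
$\theta_p$ be the $p$th cumulant of $\Tr Z$ divided by $m$. In ordinary
notation, Theorem 5.2 of \cite{DMS} asserts that
\begin{equation}\label{eq:unbiased}
E[\mfk_\lambda(\zbs)]=\theta_1^{r_1}\theta_2^{r_2}\cdots,
\qquad\lambda=(1^{r_1},2^{r_2},\ldots)\vdash i\le m.
\end{equation}
Unlike inheritance, this cannot hold without a restriction on $Z$. If
$Z=H\diag(1,-1)H^\dag$, then $\Tr Z=0$ and $\theta_2=0$, whereas
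\eqref{eq:two} gives $\mfk_{(2)}(\zbs)=2/3$. Independence of the diagonal
entries is a sufficient condition for unitarily invariant matrices. It holds
for the Gaussian unitary ensemble, for the matrices $GXG^\dag$ and for
independent sums of these.

\begin{theorem}[Unbiasedness]
Suppose that $UZU^\dag\sim Z$ for every unitary $U$, that the entries of $Z$
have finite $i$th moments and that its diagonal entries are independent. Then
\eqref{eq:unbiased} holds.
\end{theorem}

\begin{proof}
Conjugation by permutation matrices shows that the $Z_{jj}$ have a common law,
whose cumulants must be the $\theta_p$. If $B$ is Hermitian with eigenvalues
$b_1,\ldots,b_m$, then $\Tr(ZB)\sim\sum_jb_jZ_{jj}$ has $p$th cumulant
$\theta_p\Tr(B^p)$ for $p\le i$. Put
\[
\gamma(\sigma)=\prod_{c\in C(\sigma)}\frac{\theta_{|c|}}{(|c|-1)!}.
\]
The $i$th moment is the sum of cumulant products over set partitions of $[i]$,
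and a block of size $p$ carries $(p-1)!$ cyclic orders. Thus, with $e$ the
identity permutation,
\[
E[\mu(ZB)(e)]=E\bigl[(\Tr ZB)^i\bigr]
=\sum_\sigma\gamma(\sigma)\,\mu(B)(\sigma)=\bigl(\gamma\cdot\mu(B)\bigr)(e).
\]
Take $B=GDG^\dag$, where $D$ is real diagonal and $G$ is an $m\times m$
Gaussian matrix independent of $Z$. Averaging both ends by
Proposition~\ref{prop:gauss} gives
\[
\bigl(E[\mu(Z)]\cdot\mu(D)\bigr)(e)
=\bigl(\gamma\cdot\mu(I_m)\cdot\mu(D)\bigr)(e).
\]
So the class function $f=E[\mu(Z)]-\gamma\cdot\mu(I_m)$ satisfies
$\sum_\sigma f(\sigma)\mu(D)(\sigma)=0$ for every $D$. Distinct cycle types
give distinct monomials in $\Tr D,\ldots,\Tr(D^m)$, as $i\le m$. These $m$
power sums are algebraically independent, since their Jacobian is $m!$ times a
Vandermonde determinant. Hence $f=0$, that is,
$E[\tilde\kappa(\zbs)]=\gamma$, which is \eqref{eq:unbiased}.
\end{proof}

\end{document}
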